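\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\del}{\partial}
\newcommand{\prt}{\mathrm{part}}
\newcommand{\inter}{\mathrm{inter}}
\newcommand{\contr}{\mathrm{contr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Cuplength estimates without Floer curves]{Cuplength estimates for\\ Hamiltonian particle-field systems\\ without Floer curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

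\begin{document}

\begin{abstract}
Fabert and Lamoree studied a mechanical system on a closed submanifold $Q$ of the torus $\T^d$, coupled to a scalar wave field. For Diophantine $T^2/(2\pi)^2$ they showed that the number of $T$-periodic solutions is at least the $\Z_2$-cuplength of the space of contractible loops in $Q$, and is infinite if $\pi_1(Q)$ is finite. We give a short self-contained proof which uses an ordinary gradient flow in place of Floer theory. The momentum is restricted to step functions, and the part of the velocity orthogonal to the step functions is penalized. The analysis then reduces to one elementary compactness statement. Cieliebak's cuplength theorem for cotangent bundles is not used; it is obtained as a special case.
\end{abstract}

\maketitle
\tableofcontents

\section{A model particle-field system}

The example to keep in mind is a particle of shape $\rho\in C^\infty(\T^d,\R)$ which moves on a closed submanifold $Q$ of $\T^d=\R^d/(2\pi\Z)^d$. It feels a smooth potential $V_t=V_{t+T}$, as well as a scalar field $\varphi(t,x)$ whose source is the particle itself:
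\begin{equation}\label{model}
\nabla_t\dot q=-\nabla V_t(q)-\nabla(\varphi*\rho)(q),\qquad
\del_t^2\varphi=\Delta\varphi-\varphi-\rho(q-\cdot).
\end{equation}
Convolution acts on the variable $x\in\T^d$. Gradients and covariant derivatives refer to the induced metric on $Q$, which also identifies $T^*Q$ with $TQ\subset Q\times\R^d$.

Put $B=\sqrt{1-\Delta}$, $p=\dot q$ and $\pi=B^{-1}\del_t\varphi$, and combine the field variables into
\[
\psi=\varphi+i\pi\in\HH:=H^{1/2}(\T^d,\C).
\]
Then \eqref{model} becomes the Hamiltonian system on $T^*Q\times\HH$ with energy
\[
\Big(\tfrac12|p|^2+V_t(q)\Big)+\tfrac12\int_{\T^d}|B\psi|^2\,dx+(\varphi*\rho)(q).
\]
Its periodic solutions are critical points of the symplectic action. Two things make them hard to find: the action is strongly indefinite, and the linear field equation has small divisors.

\section{General particle-field systems}

Following \cite{FL}, we replace the first and the last term of the energy by functions $F_{\prt,t}(q,p)$ and $F_{\inter,t}(q,\psi)$. They are smooth in all variables, $T$-periodic in $t$, and subject to the following conditions, with constants $c_0>0$ and $c_1,c_2\geq0$.
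\begin{itemize}
\item[(F1)] $p\cdot\nabla_pF_{\prt,t}-F_{\prt,t}\geq c_0|p|^2-c_1$.
\item[(F2)] $|\del_{p_i}\del_{p_j}F_{\prt,t}|,\ |\del_{p_i}\del_{q_j}F_{\prt,t}|\leq c_2$ in the coordinates induced by geodesic normal coordinates on $Q$.
\item[(F3)] $F_{\inter,t}(q,\psi)=f_t((\psi*\rho)(q))$, where $f_t=f_{t+T}:\C=\R^2\to\R$ is smooth and $\nabla f_t=\del_1f_t+i\del_2f_t$ is bounded.
\end{itemize}
Here $\nabla_q$ and $\nabla_p$ are the horizontal and vertical gradients on $T^*Q$. No convexity in $p$ is assumed. Hamilton's equations read
\begin{equation}\label{system}
\begin{aligned}
\dot q&=\nabla_pF_{\prt,t}(q,p),\\
\nabla_tp&=-\nabla_qF_{\prt,t}(q,p)-\nabla\big(f_t\circ(\psi*\rho)\big)(q),\\
B(i\del_t-B)\psi&=\nabla f_t\big((\psi*\rho)(q)\big)\,\rho(q-\cdot).
\end{aligned}
\end{equation}
Applying $B^{-1}$ to the last line and taking real and imaginary parts gives the two field equations of \cite{FL}. Let $S=\R/T\Z$. A \emph{$T$-periodic solution} is a continuous map $(q,p,\psi):S\to T^*Q\times\HH$ satisfying \eqref{system} in the sense of distributions.

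A number $\sigma$ is \emph{Diophantine} if there are $c,r>0$ with $|\sigma-m/n|\geq cn^{-r}$ for all $m\in\Z$ and $n\geq1$. Cohomology is singular, with coefficients in $\Z_2$. The \emph{cuplength} $c\ell_{\Z_2}$ of a space is the supremum of the numbers $N+1$ such that some product of $N$ classes of positive degree is nonzero. We write $\Lambda^{\contr}Q$ for the space of contractible continuous loops $S\to Q$.

\begin{theorem}[{\cite[Theorem 2.1]{FL}}]\label{periodic}
Let $T^2/(2\pi)^2$ be Diophantine and let (F1), (F2), (F3) hold. Then \eqref{system} has at least $c\ell_{\Z_2}(\Lambda^{\contr}Q)$ solutions of period $T$. It has infinitely many if $\pi_1(Q)$ is finite (and $\dim Q>0$). Every $T$-periodic solution is smooth; in particular it takes values in $T^*Q\times C^\infty(\T^d,\C)$.
\end{theorem}

For $f=0$ this is due to Cieliebak \cite{Ci}, after work of Benci \cite{Be} on Lagrangian systems. The proof in \cite{FL} starts from Cieliebak's $C^0$-estimates and from his theorem on the cohomology of spaces of Floer curves. It cuts off the Hamiltonian twice, excludes bubbling, and passes to infinitely many field modes by the Gromov--Floer compactness theory of \cite{FL2}. The recent stochastic version \cite{FS} also rests on Floer curves.

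The proof below needs none of these tools. We work with loops that are of class $H^1$ in $q$ and $L^2$ in $p$, as Hofer and Viterbo did in \cite{HV}. The Palais--Smale condition fails for such loops, and they overcame this by approximating the action; Asselle and Starostka \cite{AS} change the Sobolev exponents instead. Our approximation takes $p$ in the range of the projection $P_n$ onto step functions with $n$ steps, and adds the penalty
\[
\tfrac12\|(1-P_n)\dot q\|_{L^2}^2
\]
to the action. Varying $p$ controls $P_n\dot q$, and the penalty controls the rest of $\dot q$. Step functions are used because $P_n$, unlike a Fourier projection, commutes with multiplication by a continuous function up to an error that is small in operator norm. This takes care of the constraint $q\in Q$. To our knowledge this device and the resulting Proposition~\ref{compactness} are new.

The other ideas are known. That the smoothness of $\rho$ outweighs the small divisors is the basic observation of \cite{FL,FL2}. Normalizing an indefinite quadratic form is standard, see \cite{BR}. Fourier truncation and time discretization were brought to cuplength problems by Conley and Zehnder \cite{CZ} and by Chaperon \cite{Ch}. For Lusternik--Schnirelmann theory along a sequence of approximations see \cite{FLRW}. Evaluating cohomology classes at widely separated times of one flow line is the scheme of \cite{Ho,Sch}, which \cite{FL} follows as well. The use of based loops when $\pi_1(Q)$ is finite is due to Fadell and Husseini \cite{FH}.

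\begin{remark}
Two intermediate statements of \cite{FL} are bypassed.
\begin{enumerate}
\item There, Theorem~\ref{periodic} is derived from the existence of Floer curves joining solutions of different action \cite[Theorem 4.1]{FL}. We construct no Floer curves. The different action values are recovered in Theorem~\ref{actions} when there are finitely many contractible solutions. Some such hypothesis is needed: for $Q=\T^d$, $F_{\prt,t}=\frac12|p|^2$ and $f=0$, all contractible solutions have action zero.
\item We neither use nor assert that the free loop space has infinite cuplength when $\pi_1(Q)$ is finite; compare \cite{FH}. The infinitely many solutions come from the cuplength of the based loop space.
\end{enumerate}
\end{remark}

Taking $F_{\prt,t}=\frac12|p|^2+V_t(q)$ and $f_t(z)=\operatorname{Re}z$ gives the result for the model.

\begin{corollary}
If $T^2/(2\pi)^2$ is Diophantine, then \eqref{model} has at least $c\ell_{\Z_2}(\Lambda^{\contr}Q)$ smooth $T$-periodic solutions, and infinitely many if $\pi_1(Q)$ is finite and $\dim Q>0$.
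\end{corollary}

\section{Properties of the penalized action}

A nonzero cup product is nonzero on some component, so we may assume that $Q$ is connected. Let $\Lambda$ be the connected Hilbert manifold of contractible $H^1$-loops $S\to Q$, with the metric $\int_S(|\xi|^2+|\dot\xi|^2)\,dt$. It is complete, being a closed submanifold of the flat manifold $H^1(S,\T^d)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for real $L^2$-products and norms. The letters $c,C$ denote positive constants which may change from line to line but never depend on $n$.

We begin with the field. Let $W=L^2(S\times\T^d,\C)$, $\omega=2\pi/T$ and $\beta_k=\sqrt{1+|k|^2}$. The operator $L=B(i\del_t-B)$ multiplies the mode $e^{i(k\cdot x-\omega mt)}$, where $(m,k)\in\Z\times\Z^d$, by
\[
\lambda_{m,k}=\beta_k(\omega m-\beta_k).
\]
Let $r$ be a Diophantine exponent of $\omega^{-2}=T^2/(2\pi)^2$, and abbreviate $H^\ell=H^\ell(\T^d,\C)$.

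\begin{lemma}\label{field}
We have $|\lambda_{m,k}|\geq c(1+|m|)\beta_k^{-2r}$. Hence $L$ is injective on distributions, the operators
\[
L^{-1}:L^2(S,H^{\ell+2r})\to H^1(S,H^\ell),\qquad |L|^{-1/2}:L^2(S,H^r)\to W
\]
are bounded, and $Kw=(|L|^{-1/2}w)*\rho$ defines a compact operator $K:W\to L^2(S,C^1(\T^d,\C))$.
\end{lemma}

\begin{proof}
If $\omega|m|\geq2\beta_k$, then $m\neq0$ and $|\lambda_{m,k}|\geq\omega|m|/2$. Otherwise $1+|m|\leq C\beta_k$ and $|\omega m+\beta_k|\leq3\beta_k$. Since $\beta_k^2$ is an integer, we then have
\[
3|\lambda_{m,k}|\geq|\omega^2m^2-\beta_k^2|=\omega^2\beta_k^2\,\Big|\frac{m^2}{\beta_k^2}-\omega^{-2}\Big|\geq c\beta_k^{2-2r}.
\]
This proves the estimate and the boundedness statements. Because $\hat\rho(k)$ decays faster than any power of $\beta_k$, for every $\ell$ the numbers $\beta_k^\ell\,\hat\rho(k)|\lambda_{m,k}|^{-1/2}$ tend to zero as $|m|+|k|\to\infty$. So $K:W\to L^2(S,H^\ell)$ is compact. Take $\ell>1+d/2$.
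\end{proof}

The regularity claim of Theorem~\ref{periodic} follows at once. For a $T$-periodic solution, the right side of the field equation lies in $C^0(S,H^\ell)$ for all $\ell$, so by the lemma $\psi$ does too. If $(q,p,\psi)$ is of class $C^j$ as a map to $T^*Q\times H^\ell$ for all $\ell$, then by \eqref{system} it is of class $C^{j+1}$. Hence it is smooth.

From now on our field variable is $w=|L|^{1/2}\psi\in W$. We split $W=W^+\oplus W^-$ and $w=w^++w^-$ according to the sign of $\lambda_{m,k}$. The interaction and its gradient in $w$ are
\begin{align*}
I(q,w)&=\int_Sf_t\big(Kw(t,q(t))\big)\,dt,\\
\nabla_wI(q,w)&=|L|^{-1/2}\Big[\nabla f_t\big(Kw(t,q(t))\big)\,\rho(q(t)-x)\Big].
\end{align*}
Thus the field equation reads $w^+-w^-=\nabla_wI(q,w)$. By (F3) and Lemma~\ref{field},
\begin{equation}\label{I}
|I(q,w)|\leq C(1+\|w\|),\qquad\|\nabla_wI(q,w)\|\leq C.
\end{equation}

Next we let the momentum range over the fixed space $\R^d$. Let $\Pi=\Pi(q):\R^d\to T_qQ$ be the orthogonal projection, let $\Pi^\perp=1-\Pi$, and define
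\[
F_t(q,p)=F_{\prt,t}(q,\Pi p)+\tfrac12|\Pi^\perp p|^2,\qquad(q,p)\in Q\times\R^d.
\]
We denote the partial gradients by $\del_qF\in T_qQ$ and $\del_pF\in\R^d$, and often omit $t$. Differentiating $\Pi^2=\Pi$ gives
\begin{equation}\label{Pi}
\Pi(\del_\xi\Pi)\Pi=0\qquad\text{for }\xi\in T_qQ.
\end{equation}

\begin{lemma}\label{particle}
The function $F$ has the following properties.
\begin{itemize}
\item[(a)] $\Pi^\perp\del_pF=\Pi^\perp p$. If $p\in T_qQ$, then $\del_pF=\nabla_pF_{\prt}$ and $\del_qF=\nabla_qF_{\prt}$.
\item[(b)] $|\del_pF|\leq C(1+|p|)$ and $|F|+|\del_qF|\leq C(1+|p|^2)$.
\item[(c)] $p\cdot\del_pF-F\geq c|p|^2-C$ and $F\geq c|p|^2-C$.
\end{itemize}
\end{lemma}

\begin{proof}
With the gradients of $F_{\prt}$ evaluated at $(q,\Pi p)$, the chain rule gives
\[
\del_pF=\nabla_pF_{\prt}+\Pi^\perp p,\qquad
\del_qF\cdot\xi=\nabla_qF_{\prt}\cdot\xi+(\nabla_pF_{\prt}-\Pi^\perp p)\cdot(\del_\xi\Pi)p.
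\]
Together with \eqref{Pi} this proves (a). Integrating (F2) along rays in the fibres gives $|\nabla_pF_{\prt}|\leq C(1+|p|)$ and $|F_{\prt}|+|\nabla_qF_{\prt}|\leq C(1+|p|^2)$, whence (b). The first inequality in (c) follows from (F1). For a unit vector $v$ it says that $\frac{d}{ds}\big(F(q,sv)/s\big)\geq c-Cs^{-2}$. Integrating from $s=1$ gives the second inequality, with new constants.
\end{proof}

On $M=\Lambda\times L^2(S,\R^d)\times W$ define
\[
\A(q,p,w)=\int_S\big(p\cdot\dot q-F_t(q,p)\big)\,dt+\tfrac12\|w^+\|^2-\tfrac12\|w^-\|^2-I(q,w).
\]
Let $\PP$ be the set of $T$-periodic solutions with contractible $q$. Since solutions are smooth, we may regard $\PP$ as a subset of $M$. On $\PP$ the function $\A$ is the usual symplectic action.

Divide $S$ into $n$ equal intervals. Let $\Sigma_n\subset L^2(S,\R^d)$ consist of the functions which are constant on each of them. Let $W_n=W_n^+\oplus W_n^-\subset W$ be the complex span of the modes with $|m|,|k|\leq n$. The orthogonal projections $P_n$ onto $\Sigma_n$ and $R_n$ onto $W_n$ converge strongly to the identity. The \emph{penalized action} is
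\[
\A_n(q,p,w)=\A(q,p,w)+\tfrac12\|(1-P_n)\dot q\|^2\qquad\text{on }M_n=\Lambda\times\Sigma_n\times W_n.
\]
It is smooth, because $p$ and $Kw$ range over finite-dimensional spaces of step functions and of trigonometric polynomials. Note that the loop $q$ is not discretized.

To write down the derivative of $\A_n$, put
\[
y=p+(1-P_n)\dot q,\qquad h(t)=\del_qF_t(q(t),p(t))+\nabla\big(f_t\circ Kw(t,\cdot)\big)(q(t))\in T_{q(t)}Q,
\]
and let $\Pi$ stand for $t\mapsto\Pi(q(t))$. For $\zeta\in H^1(S,\R^d)$ we have $\Pi\zeta\in T_q\Lambda$, and
\begin{align}
\nabla_w\A_n&=w^+-w^--R_n\nabla_wI(q,w),\label{dw}\\
\nabla_p\A_n&=P_n\big(\dot q-\del_pF(q,p)\big),\label{dp}\\
d_q\A_n(\Pi\zeta)&=\langle\Pi y,\dot\zeta\rangle+\int_S(\dot\Pi y-h)\cdot\zeta\,dt.\label{dq}
\end{align}

\begin{proposition}\label{compactness}
Let $n$ run through an infinite subset of $\N$. Suppose that $u_n=(q_n,p_n,w_n)\in M_n$ satisfy $\sup_n\A_n(u_n)<\infty$ and $\|\nabla\A_n(u_n)\|\to0$. Then, along a subsequence, $u_n$ converges in $M$ to some $u\in\PP$, and $\A_n(u_n)\to\A(u)$.
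\end{proposition}

\begin{proof}
Write $y_n,h_n,\Pi_n$ for the quantities belonging to $u_n$. We pass to subsequences freely.

\emph{Step 1: Bounds.} By \eqref{dw} and \eqref{I}, $w_n$ is bounded. Lemma~\ref{particle}(c) therefore gives
\[
C+o(1)\|p_n\|\geq\A_n(u_n)-\langle\nabla_p\A_n(u_n),p_n\rangle\geq c\|p_n\|^2+\tfrac12\|(1-P_n)\dot q_n\|^2-C.
\]
So $p_n$, $(1-P_n)\dot q_n$ and $y_n$ are bounded in $L^2$. By Lemma~\ref{particle}(b) and \eqref{dp}, so are $\del_pF(q_n,p_n)$ and $P_n\dot q_n$. Hence $\dot q_n$ and $\dot\Pi_n$ are bounded in $L^2$, and $\dot\Pi_ny_n-h_n$ is bounded in $L^1$. We may assume that, for some $q$, $w$ and $p$,
\[
q_n\to q\ \text{uniformly},\qquad w_n\rightharpoonup w\ \text{in }W,\qquad z_n:=\Pi_ny_n\rightharpoonup p\ \text{in }L^2.
\]

\emph{Step 2: The tangential part of $y_n$ converges strongly.} Let $\mu_n$ be the mean value of $z_n-p$, so that $\mu_n\to0$. The periodic functions $\zeta_n(t)=\int_0^t(z_n-p-\mu_n)$ are bounded in $H^1$. They tend to zero pointwise, hence uniformly. Since $\Pi_n\zeta_n$ is also bounded in $H^1$, inserting $\zeta_n$ into \eqref{dq} gives $\langle z_n,z_n-p-\mu_n\rangle\to0$. Thus $\|z_n\|\to\|p\|$, and $z_n\to p$ in $L^2$.

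\emph{Step 3: The normal part of $y_n$ tends to zero.} On each of the $n$ intervals, $\Pi_n$ oscillates by at most $\sqrt{T/n}\,\|\dot\Pi_n\|$. Matrix functions that are constant on these intervals commute with $P_n$. Therefore $\Pi_n^\perp P_n-P_n\Pi_n^\perp\to0$ in operator norm on $L^2$. We use in turn $\Pi_n^\perp\dot q_n=0$, equation \eqref{dp}, this commutator estimate, and Lemma~\ref{particle}(a), to find in $L^2$
\begin{align*}
\Pi_n^\perp y_n=\Pi_n^\perp P_n(p_n-\dot q_n)&=\Pi_n^\perp P_n\big(p_n-\del_pF(q_n,p_n)\big)+o(1)\\
&=P_n\Pi_n^\perp\big(p_n-\del_pF(q_n,p_n)\big)+o(1)=o(1).
\end{align*}

\emph{Step 4: The limit.} By Steps 2 and 3 we have $y_n\to p$ in $L^2$ and $\Pi^\perp(q)p=0$. Consequently
\[
p_n=P_ny_n\to p,\qquad(1-P_n)\dot q_n=y_n-p_n\to0\qquad\text{in }L^2.
\]
Also $Kw_n\to Kw$ in $L^2(S,C^1)$, since $K$ is compact. We may assume that $p_n(t)\in\R^d$ and $Kw_n(t,\cdot)\in C^1$ converge for almost every $t$, with a majorant in $L^2(S)$. By Lemma~\ref{particle}(b), (F3) and dominated convergence, all nonlinear terms then converge to their values at $u=(q,p,w)$. More precisely, $F(q_n,p_n)$, $h_n$ and the integrand of $I(q_n,w_n)$ converge in $L^1$, the functions $\del_pF(q_n,p_n)$ converge in $L^2$, and the bracket in the formula for $\nabla_wI(q_n,w_n)$ converges in $L^2(S,H^r)$.

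Now \eqref{dp} and \eqref{dw} show that $\dot q_n$ and $w_n$ converge strongly. So $u_n\to u$ in $M$ and $\A_n(u_n)\to\A(u)$. In the limit, \eqref{dw}, \eqref{dp} and \eqref{dq} with fixed $\zeta$ become
\[
w^+-w^-=\nabla_wI(q,w),\qquad\dot q=\del_pF(q,p),\qquad\dot p=\dot\Pi p-h.
\]
The first is the field equation for $\psi=|L|^{-1/2}w$, which by Lemma~\ref{field} is then a continuous map $S\to\HH$. The third shows that $p$ is absolutely continuous. As $p=\Pi p$, it also gives $\nabla_tp=\Pi\dot p=-h$ by \eqref{Pi}. By Lemma~\ref{particle}(a) we have arrived at \eqref{system}, so $u\in\PP$.
\end{proof}

\section{Gradient lines and cup products}

Let $X\subset\Lambda$ be compact and nonempty. Call a class $\theta\in H^*(X)$ \emph{essential} if $g^*\theta=0$ for every map $g$ into $X$ that is null-homotopic as a map into $\Lambda$. For example, the restriction to $X$ of a class of positive degree on $\Lambda$ is essential. Both counting statements of Theorem~\ref{periodic} will follow from the next result.

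\begin{theorem}\label{actions}
Let $N\geq0$, and let $\theta_1,\ldots,\theta_N\in H^*(X)$ be essential classes with $\theta_1\cup\ldots\cup\theta_N\neq0$. If $\PP$ is finite, then $\A$ takes at least $N+1$ different values on $\PP$.
\end{theorem}

Put $E_n=\Sigma_n\oplus W_n^-$, so that $M_n=\Lambda\times E_n\times W_n^+$. Let $\pr:M_n\to\Lambda$ and $e:M_n\to E_n$ be the projections. We identify $X\times E_n$ with $X\times E_n\times\{0\}\subset M_n$.

\begin{lemma}\label{linking}
There are numbers $b\leq a$, independent of $n$, and closed balls $D_n\subset E_n$ around $0$, such that
\[
\A_n\geq b\ \text{on }e^{-1}(0),\qquad\A_n\leq a\ \text{on }X\times D_n,\qquad\A_n<b\ \text{on }X\times\del D_n.
\]
\end{lemma}

\begin{proof}
On $e^{-1}(0)$ we have $\A_n\geq\frac12\|w\|^2-C(1+\|w\|)$ by \eqref{I}, and this is bounded below. On $X\times E_n$, Lemma~\ref{particle}(c) and \eqref{I} give
\[
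\A_n\leq\|p\|\|\dot q\|+\tfrac12\|\dot q\|^2-c\|p\|^2-\tfrac12\|w\|^2+C(1+\|w\|).
\]
As $\|\dot q\|$ is bounded on $X$, the right side is bounded above, and it tends to $-\infty$ uniformly in $q$ as $\|p\|+\|w\|\to\infty$.
\end{proof}

Let $\eta_s$ be the flow of $-\nabla\A_n/\sqrt{1+\|\nabla\A_n\|^2}$ on $M_n$. Its speed is at most one and $M_n$ is complete, so it exists for all $s$. Along the flow, $\A_n$ decreases at the rate
\[
\nu_n=\|\nabla\A_n\|^2\big/\sqrt{1+\|\nabla\A_n\|^2}.
\]

\begin{proposition}\label{line}
Let $\theta_1,\ldots,\theta_N$ be as in Theorem~\ref{actions}, and let $U\subset\Lambda$ be an open set whose inclusion is null-homotopic. For every $n$ and every $\tau>0$ there is a flow line $u:[0,(N+1)\tau]\to M_n$ with $b\leq\A_n(u(s))\leq a$ for all $s$, and with $\pr u(j\tau)\notin U$ for $j=1,\ldots,N$.
\end{proposition}

\begin{proof}
Let $(Y,\del Y)=X\times(D_n,\del D_n)$, and let $\mu$ generate $H^{\dim E_n}(E_n,E_n\setminus0)$. By the K\"unneth formula,
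\begin{equation}\label{product}
e^*\mu\cup\pr^*\theta_1\cup\ldots\cup\pr^*\theta_N\neq0\quad\text{in }H^*(Y,\del Y).
\end{equation}
Consider the open subsets
\[
Y_0=\{u\in Y:e(\eta_{(N+1)\tau}u)\neq0\},\qquad Y_j=\{u\in Y:\pr(\eta_{j\tau}u)\in U\},\quad j=1,\ldots,N.
\]
By Lemma~\ref{linking}, the maps $e\circ\eta_s$ with $s\geq0$ form a homotopy of maps of pairs $(Y,\del Y)\to(E_n,E_n\setminus0)$. Hence $\del Y\subset Y_0$, and $e^*\mu$ lifts to $H^*(Y,Y_0)$. For $j\geq1$, the flow deforms $\pr:Y_j\to X$ within $\Lambda$ to a map into $U$. As $\theta_j$ is essential, $\pr^*\theta_j$ vanishes on $Y_j$, and so it lifts to $H^*(Y,Y_j)$.

The nonzero class \eqref{product} therefore lifts to $H^*(Y,Y_0\cup\ldots\cup Y_N)$. It follows that some point of $Y$ lies in none of $Y_0,\ldots,Y_N$. Its flow line starts in $\{\A_n\leq a\}$ and ends in $e^{-1}(0)\subset\{\A_n\geq b\}$, so it has all the required properties.
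\end{proof}

\begin{proof}[Proof of Theorem~\ref{actions}]
Let $\Gamma\subset\Lambda$ be the finite set of $q$-components of elements of $\PP$. Let $U$ be a union of disjoint coordinate balls around the points of $\Gamma$. Its inclusion is null-homotopic because $\Lambda$ is connected. Choose $\delta>0$ such that $U$ contains the $2\delta$-neighbourhood of $\Gamma$. The distance to an empty set is understood to be infinite.

There is $\gamma>0$ such that, for all large $n$,
\begin{equation}\label{rate1}
\nu_n(u)\geq\gamma\quad\text{whenever }\A_n(u)\leq a\text{ and }\dist(\pr u,\Gamma)\geq\delta.
\end{equation}
Otherwise there would be such points $u_n$, for infinitely many $n$, with $\nu_n(u_n)\to0$, contrary to Proposition~\ref{compactness}. Put $\varepsilon=\gamma\delta/3$. For the same reason there is $\gamma'>0$ such that, for all large $n$,
\begin{equation}\label{rate2}
\nu_n(u)\geq\gamma'\quad\text{whenever }\A_n(u)\leq a\text{ and }\dist(\A_n(u),\A(\PP))\geq\varepsilon.
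\end{equation}
Fix one $n$ for which both statements hold. Choose $\tau>\delta+(a-b)/\gamma'$, and let $u(s)$ be the flow line from Proposition~\ref{line}.

Along this line $\A_n$ drops by at most $a-b$. By \eqref{rate2}, for each $j=0,\ldots,N$ there are therefore a time $s_j\in[j\tau+\delta,(j+1)\tau]$ and a value $a_j\in\A(\PP)$ with
\[
|\A_n(u(s_j))-a_j|<\varepsilon.
\]
Let $j\geq1$. Since $\pr u(j\tau)\notin U$ and the speed is at most one, $\pr u(s)$ has distance at least $\delta$ from $\Gamma$ for $s\in[j\tau,j\tau+\delta]$. This interval lies between $s_{j-1}$ and $s_j$, and by \eqref{rate1} the function $\A_n$ drops on it by at least $\gamma\delta=3\varepsilon$. Hence $a_0>a_1>\ldots>a_N$.
\end{proof}

To deduce Theorem~\ref{periodic} we need two classical facts from topology.
\begin{itemize}
\item[(T1)] The inclusion of the $H^1$-loops into the continuous loops in $Q$ is a homotopy equivalence, both for free and for based loops \cite{Pa,Kl}.
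\item[(T2)] The based loop space of a closed simply connected manifold of positive dimension has infinite $\Z_2$-cuplength.
\end{itemize}
We recall the reason for (T2). By Serre \cite{Se}, the cohomology of this loop space is finite-dimensional in each degree and nonzero in infinitely many degrees. It is a connected commutative Hopf algebra, so by Borel \cite{Bo} it is a tensor product of algebras with one generator each. Either one factor is a polynomial algebra or there are infinitely many nontrivial factors. In both cases there are arbitrarily long nonzero products.

\begin{proof}[Proof of Theorem~\ref{periodic}]
Smoothness was shown after Lemma~\ref{field}. If $\PP$ is infinite, nothing is left to prove, so let $\PP$ be finite.

Take $N$ classes of positive degree on $\Lambda^{\contr}Q$ with nonzero product. By (T1) the product is nonzero on $\Lambda$. As the coefficients form a field, it is nonzero on some singular cycle, and hence on the compact support $X\subset\Lambda$ of that cycle. The restrictions of the classes to $X$ are essential, so Theorem~\ref{actions} gives $\#\PP\geq N+1$. This is the cuplength estimate.

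Now suppose that $\pi_1(Q)$ is finite and $\dim Q>0$. Let $\Omega$ be the space of contractible continuous loops based at a point $q_0\in Q$. It is the based loop space of the universal cover of $Q$, which is closed. By (T1) and (T2), for every $N$ there are $N$ classes of positive degree on $\Omega$ whose product is nonzero on some compact set $X\subset\Omega\cap\Lambda$.

We claim that their restrictions to $X$ are essential. Let $g_s:Y\to\Lambda$, $s\in[0,1]$, be a homotopy from a map $g_0:Y\to X$ to a constant map. Since $\Lambda$ is connected, we may take the value of $g_1$ to be the constant loop at $q_0$. For $v\in Y$, let $\alpha_{v,s}$ be the path $[0,1]\ni s'\mapsto g_{ss'}(v)(0)$, which starts at $q_0$. The concatenations
\[
\alpha_{v,s}\cdot g_s(v)\cdot\alpha_{v,s}^{-1}\in\Omega
\]
show that $g_0$ is homotopic in $\Omega$ to $v\mapsto\alpha_{v,1}\cdot\alpha_{v,1}^{-1}$. The latter map is contracted in $\Omega$ by $\alpha_{v,s}\cdot\alpha_{v,s}^{-1}$. Thus $g_0$ pulls back every class of positive degree on $\Omega$ to zero, which proves the claim.

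Theorem~\ref{actions} now gives $\#\PP\geq N+1$ for every $N$. So $\PP$ cannot be finite in this case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} L. Asselle and M. Starostka, \emph{The Palais--Smale condition for the Hamiltonian action on a mixed regularity space of loops in cotangent bundles and applications}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:2003.10133.

\bibitem{Be} V. Benci, \emph{Periodic solutions of Lagrangian systems on a compact manifold}, J. Differential Equations 63 (1986), 135--161.

\bibitem{BR} V. Benci and P. H. Rabinowitz, \emph{Critical point theorems for indefinite functionals}, Invent. Math. 52 (1979), 241--273.

\bibitem{Bo} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953), 115--207.

\bibitem{Ch} M. Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris 298 (1984), 293--296.

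\bibitem{Ci} K. Cieliebak, \emph{Pseudo-holomorphic curves and periodic orbits on cotangent bundles}, J. Math. Pures Appl. 73 (1994), 251--278.

\bibitem{CZ} C. Conley and E. Zehnder, \emph{The Birkhoff--Lewis fixed point theorem and a conjecture of V. I. Arnold}, Invent. Math. 73 (1983), 33--49.

\bibitem{FL} O. Fabert and N. Lamoree, \emph{Cuplength estimates for periodic solutions of Hamiltonian particle-field systems}, J. Fixed Point Theory Appl. 25 (2023); arXiv:2107.03989.

\bibitem{FL2} O. Fabert and N. Lamoree, \emph{Time-periodic solutions of Hamiltonian PDEs using pseudoholomorphic curves}, arXiv:1908.03165.

\bibitem{FS} O. Fabert and J. Straat, \emph{Hamiltonian Floer theory for quantum electrodynamics up to first order in $\hbar$}, arXiv:2608.19996.

\bibitem{FH} E. Fadell and S. Husseini, \emph{A note on the category of the free loop space}, Proc. Amer. Math. Soc. 107 (1989), 527--536.

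\bibitem{FLRW} G. Fournier, D. Lupo, M. Ramos and M. Willem, \emph{Limit relative category and critical point theory}, Dynamics Reported (N.S.) 3, Springer, 1994, 1--24.

\bibitem{Ho} H. Hofer, \emph{Lusternik--Schnirelman-theory for Lagrangian intersections}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 465--499.

\bibitem{HV} H. Hofer and C. Viterbo, \emph{The Weinstein conjecture in cotangent bundles and related results}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 15 (1988), 411--445.

\bibitem{Kl} W. Klingenberg, \emph{Lectures on Closed Geodesics}, Springer, 1978.

\bibitem{Pa} R. S. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966), 1--16.

\bibitem{Sch} M. Schwarz, \emph{A quantum cup-length estimate for symplectic fixed points}, Invent. Math. 133 (1998), 353--397.

\bibitem{Se} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es. Applications}, Ann. of Math. 54 (1951), 425--505.

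\end{thebibliography}

\end{document}
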